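\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fin}{\hfill$\Box$\par\bigskip}

\newtheorem{ass}{Assumption}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Template estimation beyond the deconvolution rate\\ in a shifted curves model}
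\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a periodic template from $n$ randomly shifted curves in white noise.
The density of the shifts is known, and its Fourier coefficients decay like $|k|^{-\beta}$.
The deconvolution rate $n^{-2s/(2s+2\beta+1)}$ was known to be minimax on Sobolev balls of
smoothness $s>2\beta+1$. We build an adaptive estimator from the first two moments of the curves
and prove a nonasymptotic oracle inequality for it. The benchmark is never larger than the risk of
the best monotone linear filter, and it can be smaller by a power of $n$. Together with new lower
bounds, this shows that the deconvolution rate is minimax if and only if $s\geq\beta-1/2$.
For $s>\beta-1/2$ the estimator attains the exact minimax constant. For $s<\beta-1/2$ it attains
the minimax rate, which is $n^{-s/(2s+1)}$ if $\beta<1$ and
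$n^{-s(2\beta-1)/(\beta(2s+2\beta-1))}$ if $\beta>1$. In the remaining case $\beta=1$, $s<1/2$,
a logarithmic factor is shown to be necessary, but its exact power is not determined.
\end{abstract}

\section{Introduction}

\subsection{Model and objectives}

Let $f:\RR\to\RR$ be an unknown function of period $1$, square integrable on $[0,1]$. We observe
\begin{equation}\label{model}
dY_j(x)=f(x-\tau_j)\,dx+\epsilon\,dW_j(x),\qquad x\in[0,1],\quad j=1,\dots,n.
\end{equation}
The $W_j$ are independent standard Brownian motions. The unobserved shifts $\tau_j$ are i.i.d.\
with a known density $g$ and are independent of the $W_j$. The noise level $\epsilon>0$ is known
and fixed, and the loss is the squared norm of $L^2([0,1])$.

The mean of a curve is the convolution of $f$ with $g$, so $f$ can be estimated by deconvolving
the average curve. Bigot, Gadat and Marteau \cite{BGM} proved oracle inequalities for this
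approach. Averaging discards information, however, and it was not known how much this costs for a
rough template. Our objective is an oracle inequality that goes beyond the linear benchmark and
gives the minimax behaviour on the whole Sobolev scale.

\subsection{Fourier analysis and two inverse problems}

Put $\theta_k=\int_0^1e^{-2i\pi kx}f(x)\,dx$ and $\gamma_k=\EE e^{-2i\pi k\tau_1}$. The Fourier
coefficients of the data are
$$
c_{j,k}=\int_0^1e^{-2i\pi kx}\,dY_j(x)=\theta_ke^{-2i\pi k\tau_j}+\epsilon z_{j,k}.
$$
For $k\geq1$ the $z_{j,k}$ are i.i.d.\ circular complex Gaussian with $\EE|z_{j,k}|^2=1$. Negative
frequencies follow by conjugation. For a nonempty $T\subset\{1,\dots,n\}$, define
\begin{equation}\label{moments}
y^T_k=\frac{1}{|T|\gamma_k}\sum_{j\in T}c_{j,k},\qquad
M^T_{kl}=\frac{1}{|T|\gamma_{k-l}}\sum_{j\in T}\big(c_{j,k}\bar c_{j,l}-\epsilon^2\one_{k=l}\big).
\end{equation}
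These are unbiased estimators of $\theta_k$ and $\theta_k\bar\theta_l$. We write $y_k$ when $T$ is
the whole sample.

The first statistic defines the usual inverse problem. For a real filter $\lambda$, the linear
estimator $(\lambda_ky_k)_{k\in\ZZ}$ has risk \cite[Lemma 2.1]{BGM}
\begin{equation}\label{linrisk}
R(\theta,\lambda)=\sum_{k\in\ZZ}\Big\{(1-\lambda_k)^2|\theta_k|^2+\lambda_k^2\sigma_k^2
+\frac{\lambda_k^2|\theta_k|^2}{n}\big(|\gamma_k|^{-2}-1\big)\Big\},
\qquad \sigma_k^2=\frac{\epsilon^2}{n|\gamma_k|^2}.
\end{equation}
The second statistic defines another inverse problem, whose difficulty depends on the gap $k-l$
rather than on $k$. It gives accurate information on the relative phases of neighbouring
frequencies, however high they are. The first moment is then needed for only one coefficient in each
group of frequencies.

\subsection{Previous work in template estimation and multi-reference alignment}

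Suppose that $|\gamma_k|\asymp|k|^{-\beta}$. Bigot and Gadat \cite{BG} showed that spectral cut-off
attains the rate $n^{-2s/(2s+2\beta+1)}$ on Sobolev balls of smoothness $s$. They proved a matching
lower bound when $\beta>1/2$ and $s>2\beta+1$. The restriction $s>2\beta+1$ is also present in the
later work \cite{BGKM} on shifted Poisson processes. The faster rates of \cite{BGe} concern another
regime, in which each curve is observed with increasing precision.

The closest work is \cite{BGM}, which we quote in its arXiv version of November 2009. Its
Theorem 2.1 bounds the risk of a data-driven cut-off by
\begin{equation}\label{old}
(1+\delta)\inf_{N\leq m_0}\Big\{\sum_{|k|>N}|\theta_k|^2+\sum_{|k|\leq N}\sigma_k^2
+\frac{\log^2n}{n}\sum_{|k|\leq N}\frac{|\theta_k|^2}{|\gamma_k|^2}\Big\}+O\Big(\frac1n\Big),
\end{equation}
where $\delta>0$ is arbitrary and $m_0$ is a maximal bandwidth. Its Theorem 2.2 compares a second
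cut-off rule with the best risk \eqref{linrisk} of a projection filter, with a remainder of order
$(\log n)^{4\beta}/n$. The benchmark of the journal version is also linear. We know of no earlier
improvement of the deconvolution rate on Sobolev balls in model \eqref{model}, and of no exact
minimax constant.

Higher moments are standard in multi-reference alignment, the finite-dimensional counterpart of
\eqref{model}. Uniform shifts are treated in \cite{BNR,DFZ}. The fact that the first two moments
determine the signal under non-uniform shifts is due to Abbe et al.\ \cite{Abbe}; see \cite{SO3}
for a recent version with rotations. Al-Ghattas et al.\ \cite{ALSS} obtain rates from second
moments in a functional model with compactly supported signals, smooth noise and an unknown shift
law. The recovery guarantees of these papers rely on nondegeneracy conditions on the signal, which
are not available on a Sobolev ball.

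Several of our tools are borrowed. Repeated $2\times2$ principal component steps along a tree
appear in the treelets of \cite{LNW}. The comparison of blockwise and monotone filters follows
\cite{CT}. The proof of Pinsker's bound \cite{Pin} through the van Trees inequality goes back to
\cite{BL}. Expansions of the likelihood in moments are used for lower bounds in \cite{BNR,Abbe}.
The slow rotation of phases used for $\beta=1$ is the idea behind the Mermin--Wagner theorem
\cite{MW}.

\subsection{Organization of the paper}

Section \ref{sec:estim} constructs the estimator and states the oracle inequality.
Section \ref{sec:minimax} gives the minimax results. The proofs are in Section \ref{sec:proofs},
and they use three lemmas proved in the Appendix.

\section{Estimation of the template}\label{sec:estim}

\subsection{Assumption on the density $g$}

The following condition is in force throughout.

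\begin{ass}\label{ass}
There are $\beta>0$ and $0<C_{min}\leq C_{max}$ such that
$C_{min}|k|^{-\beta}\leq|\gamma_k|\leq C_{max}|k|^{-\beta}$ for every $k\neq0$.
\end{ass}

A subscript $B\subset\{1,2,\dots\}$ denotes the restriction of a sequence or of a matrix to the
frequencies in $B$. Vectors of $\CC^B$ are extended by zero when needed, and $u^*$ is the conjugate
transpose of $u$.

\subsection{Merging of frequencies and risk decomposition}\label{sec:merge}

Let $J\geq0$, and let $I$ be an interval of positive integers whose length is a multiple of $2^J$.
For $0\leq q\leq J$, let $\mathcal B_q$ be the partition of $I$ into intervals of length $2^q$. Let
$T_0,\dots,T_J$ be disjoint nonempty subsets of $\{1,\dots,n\}$. We attach to each interval $B$ a
unit vector $u_B\in\CC^B$, which estimates the direction of $\theta_B$.

For a singleton, $u_B=1$. Let $q\geq1$, and let $B\in\mathcal B_q$ have halves $B'$ and $B''$. Let
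$U$ be the matrix with the two orthonormal columns $u_{B'}$ and $u_{B''}$. Choose measurably a unit
eigenvector $e$ for the largest eigenvalue of the Hermitian $2\times2$ matrix $U^*M_B^{T_q}U$, and
put $u_B=Ue$. The \emph{merged estimator} of $\theta_I$ is
\begin{equation}\label{merged}
X_I=\sum_{B\in\mathcal B_J}\big(u_B^*\,y_B^{T_0}\big)\,u_B .
\end{equation}

\begin{lemma}\label{lem:merge}
For every template $f$,
\begin{equation}\label{eq:merge}
\EE\|X_I-\theta_I\|^2\leq(\epsilon^2+\|f\|^2)\,|I|
\left\{\frac{\max_{k\in I}|\gamma_k|^{-2}}{2^J|T_0|}
+3\sum_{q=1}^J\frac{\max_{|d|<2^q}|\gamma_d|^{-1}}{2^q|T_q|^{1/2}}\right\}.
\end{equation}
\end{lemma}

The first term is the variance of deconvolution divided by $2^J$. The second bounds the energy
lost in the merging steps. These losses add up, so errors are not amplified along the tree. No
lower bound on the $|\theta_k|$ is required.

\subsection{An adaptive estimator}

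Let $n\geq16$. For $0\leq k<16$ put $\theta_k^\star=y_k$. For each $r\geq4$, cut
$\{2^r,\dots,2^{r+1}-1\}$ into $2^{\lfloor\log_2r\rfloor}$ intervals of equal length, called the
\emph{blocks of rank $r$}. The length of such a block $I$ is a power of two, and
$2^r/r\leq|I|\leq2^{r+1}/r$. We estimate $\theta_I$ in three steps.

\begin{enumerate}
\item Let $T'$ consist of the last $\lceil n/r\rceil$ indices of the sample, and let $T$ consist of
the others.

\item If $|I|>\sqrt n$, put $J=0$. Otherwise let $J$ be the largest integer such that
$$
2^J\leq\min\big\{|I|,\ (1+4^{\beta r}/\sqrt n)^{1/\max(\beta,1)}\big\}.
$$
With $b_q=4^{(\beta-1)q/3}$, compute $X_I$ from fixed disjoint subsets of $T$ of sizes
$$
|T_0|=\lceil n/4\rceil,\qquad
|T_q|=\Big\lceil\frac{n\,b_q}{4(b_1+\dots+b_J)}\Big\rceil,\quad 1\leq q\leq J.
$$
Such subsets exist: since $J\leq\frac12\log_2n\leq n/4-2$, their total size is at most
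$n/2+J+1\leq3n/4-1\leq|T|$.

\item Let $\Pi_I$ be the orthogonal projection on the complex span of $y_I^T$ and $X_I$. Put
\begin{equation}\label{estimator}
\theta_I^\star=\Big(1-\frac{t_r}{\|\Pi_Iy_I^{T'}\|}\Big)_+\Pi_Iy_I^{T'},
\qquad t_r^2=\frac{r^3\,4^{\beta r}}{n}.
\end{equation}
\end{enumerate}

Finally, put $\theta^\star_{-k}=\overline{\theta^\star_k}$. The estimator depends only on the data,
$g$ and $\epsilon$.

\subsection{Oracle inequality for monotone filters}

Let $\Lambda$ be the set of even filters with values in $[0,1]$ that are nonincreasing in $|k|$.
Put $\ell_n=(\log n)^{3/2}$ if $\beta=1$ and $\ell_n=1$ otherwise. For $k\neq0$, let
\begin{equation}\label{wk}
w_k=\frac{\ell_n}{\sqrt n}\Big(1+\frac{|k|^{2\beta}}{\sqrt n}\Big)^{(1-1/\beta)_+}
+\frac{|k|^{2\beta-1}\log^4(2|k|)}{n}.
\end{equation}

\begin{theo}\label{th:oracle}
Let Assumption \ref{ass} hold, and let $A>0$ and $0<\delta<1$. There is a constant $C_\delta$,
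depending only on $\delta$, $A$, $\epsilon$ and $g$, such that for all $n\geq16$ and all $f$ with
$\|f\|^2\leq A$,
\begin{equation}\label{oracle}
\EE\|\theta^\star-\theta\|^2\leq(1+\delta)\inf_{\lambda\in\Lambda}\sum_{k\neq0}
\Big\{(1-\lambda_k)^2|\theta_k|^2+\lambda_k^2\min\big(\sigma_k^2,\,C_\delta w_k\big)\Big\}
+\frac{C_\delta}{n}.
\end{equation}
\end{theo}

Bounding the minimum by $\sigma_k^2$ already gives, at a fixed noise level, the bounds of both
theorems of \cite{BGM} without their logarithmic terms. The bandwidth restriction and the last term
of \eqref{linrisk} also disappear, and the infimum runs over all monotone filters. Unlike
\cite{BGM}, we do not track how the remainder depends on $\epsilon$ and $\delta$.

The main gain comes from the other argument of the minimum. Beyond the frequency $n^{1/(4\beta)}$,
the first term of $w_k$ grows like $|k|^{2(\beta-1)_+}$, whereas $\sigma_k^2$ grows like
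$|k|^{2\beta}$. The second term of $w_k$ has no effect on the rates below. In this sense the degree
of ill-posedness falls from $\beta$ to $(\beta-1)_+$ at high frequencies.

\section{Minimax rates and constants for Sobolev balls}\label{sec:minimax}

For $s,A>0$, let $\alpha_k=(1+|k|^{2s})^{1/2}$ and
$H_s(A)=\{f:\sum_{k\in\ZZ}\alpha_k^2|\theta_k|^2\leq A\}$. We compare
$$
\cR_n=\inf_{\hat f}\sup_{f\in H_s(A)}\EE\|\hat f-f\|^2
\qquad\text{and}\qquad
\cR_n^\star=\sup_{f\in H_s(A)}\EE\|\theta^\star-\theta\|^2,
$$
where the infimum is over all estimators based on the $n$ curves. Pinsker's filter and risk for
the variances $\sigma_k^2$ are
\begin{equation}\label{pinsker}
\lambda_k^P=(1-\kappa\alpha_k)_+,\qquad\cP_n=\sum_{k\in\ZZ}\sigma_k^2\lambda_k^P,
\qquad\text{where $\kappa>0$ solves}\quad\sum_{k\in\ZZ}\sigma_k^2\alpha_k\lambda_k^P=\kappa A .
\end{equation}
The solution is unique by monotonicity. By Assumption \ref{ass},
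$\kappa^{-1/s}\asymp n^{1/(2s+2\beta+1)}$ and $\cP_n\asymp n^{-2s/(2s+2\beta+1)}$.

\begin{theo}\label{th:minimax}
Let Assumption \ref{ass} hold and let $s,A>0$. The following holds as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $s\geq\beta-1/2$, then $\cR_n\asymp\cR_n^\star\asymp n^{-\frac{2s}{2s+2\beta+1}}$.
If $s>\beta-1/2$, then moreover
$$\cR_n/\cP_n\to1\qquad\text{and}\qquad\cR_n^\star/\cP_n\to1.$$
\item[(ii)] If $s<\beta-1/2$ and $\beta<1$, then
$\cR_n\asymp\cR_n^\star\asymp n^{-\frac{s}{2s+1}}$.
\item[(iii)] If $s<\beta-1/2$ and $\beta>1$, then
$\cR_n\asymp\cR_n^\star\asymp n^{-\frac{s(2\beta-1)}{\beta(2s+2\beta-1)}}$.
\item[(iv)] If $s<1/2$ and $\beta=1$, then for some $c,C>0$,
$$
c\Big(\frac{\log n}{n}\Big)^{\frac{s}{2s+1}}\leq\cR_n\leq\cR_n^\star\leq
C\Big(\frac{\log^3n}{n}\Big)^{\frac{s}{2s+1}}.
$$
\end{enumerate}
\end{theo}

The exponent of $n$ is thus determined for all $s$ and $\beta$, and one estimator attains it
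without knowing $s$ or $A$. We have not closed the logarithmic gap in (iv). The theorem remains true
if the blocks lying above frequency $n$ are estimated by zero, since this adds at most $An^{-2s}$
to the risk.

To compare with linear filters, put $\nu_k=\sigma_k^2\lambda_k^P/(\kappa\alpha_k)$ and
$$
\Phi(S,V)=\frac{SV}{S+V}=\min_{x\in\RR}\big\{(1-x)^2S+x^2V\big\}.
$$
It follows from \eqref{pinsker} that
\begin{equation}\label{saddle}
\sum_{k\in\ZZ}\alpha_k^2\nu_k=A,\qquad\Phi(\nu_k,\sigma_k^2)=\sigma_k^2\lambda_k^P .
\end{equation}
Taking $|\theta_k|^2=\nu_k$ in \eqref{linrisk} shows that every linear filter has maximal risk at
least $\cP_n$. So every linear filter is suboptimal by a power of $n$ when $s<\beta-1/2$.

As an example, take the Laplace shifts used in the simulations of \cite{BGM}, for which $\beta=2$.
The lower bound of \cite{BG} covers $s>5$. Theorem \ref{th:minimax} gives the exact constant for
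all $s>3/2$. For $s=1$, the minimax rate is $n^{-3/10}$, whereas deconvolution gives $n^{-2/7}$.

\section{Proofs}\label{sec:proofs}

Positive constants $c$ and $C$ may change from line to line. They may depend on $g$, $\epsilon$,
$A$ and, in the proof of Theorem \ref{th:minimax}, on $s$. Dependence on $\delta$ is shown by a
subscript.

\bigskip\noindent
\textbf{Proof of Lemma \ref{lem:merge}.}
Consider the merging step that produces $B\in\mathcal B_q$. Put $b=U^*\theta_B\in\CC^2$, $H=bb^*$
and $\hat H=U^*M_B^{T_q}U$. Let $e_0$ be a unit vector with $b=\|b\|e_0$. Since
$e^*\hat He\geq e_0^*\hat He_0$, the energy lost in this step is
\begin{align*}
|u_{B'}^*\theta_{B'}|^2+|u_{B''}^*\theta_{B''}|^2-|u_B^*\theta_B|^2
&=\tr\big[H(e_0e_0^*-ee^*)\big]\\
&\leq\tr\big[(H-\hat H)(e_0e_0^*-ee^*)\big]\leq\sqrt2\,\|\hat H-H\|_F,
\end{align*}
where $\|\cdot\|_F$ is the Frobenius norm. The matrix $U$ depends only on the curves in
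$T_1\cup\dots\cup T_{q-1}$. Conditionally on these curves, Lemma \ref{lem:var}(b) applies to each of
the four entries of $\hat H-H$. The expected loss is therefore at most
$$
2\sqrt2\,(\epsilon^2+\|f\|^2)\,|T_q|^{-1/2}\max_{|d|<2^q}|\gamma_d|^{-1}.
$$
By Pythagoras' theorem,
$$
\|X_I-\theta_I\|^2=\Big(\|\theta_I\|^2-\sum_{B\in\mathcal B_J}|u_B^*\theta_B|^2\Big)
+\sum_{B\in\mathcal B_J}\big|u_B^*(y_B^{T_0}-\theta_B)\big|^2 .
$$
The first term is the telescoping sum of the losses of all merging steps, and there are
$|I|2^{-q}$ steps at level $q$. The second has $|I|2^{-J}$ summands. Each is bounded in expectation
by Lemma \ref{lem:var}(a), conditionally on the curves outside $T_0$.
\fin

\noindent
\textbf{Proof of Theorem \ref{th:oracle}.}
We first reduce the risk on a block to the distance from $\theta_I$ to the range of $\Pi_I$. We
bound this distance once through $y_I^T$ and once through $X_I$, and then sum over the blocks. By
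symmetry it suffices to treat $k\geq0$. The frequencies $k<16$ contribute at most $C/n$. For a
block $I$ of rank $r$, put
$$
S_I=\|\theta_I\|^2,\qquad\Delta_I=\EE\|\theta_I-\Pi_I\theta_I\|^2,\qquad
\rho_I=\min(S_I,\ \Delta_I+4t_r^2).
$$

\emph{Step 1: thresholding.}
Let $p=\Pi_I\theta_I$ and $\eta=\Pi_I(y_I^{T'}-\theta_I)$. We always have
$\|\theta_I^\star-p\|\leq t_r+\|\eta\|$. Suppose that $\|\eta\|\leq t_r$. If
$\theta_I^\star\neq0$, then $p+\eta=\theta_I^\star+t_r\theta_I^\star/\|\theta_I^\star\|$, so
$\re\langle p-\theta_I^\star,\theta_I^\star\rangle\geq0$. This gives
$\|\theta_I^\star-p\|\leq\|p\|$, which also holds if $\theta_I^\star=0$. In all cases,
$$
\|\theta_I^\star-p\|^2\leq\min(\|p\|^2,4t_r^2)+4\|\eta\|^2\one_{\|\eta\|>t_r}.
$$
The projection $\Pi_I$ has rank at most $2$ and is independent of the curves in $T'$. Since
$|T'|\geq n/r$, Lemma \ref{lem:var}(a) gives $\PP(\|\eta\|>x)\leq8\exp(-cr^2x^2/t_r^2)$. Adding
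$\|\theta_I-p\|^2$ and taking expectations, we get
$$
\EE\|\theta_I^\star-\theta_I\|^2\leq\rho_I+Ct_r^2e^{-cr^2}.
$$
There are at most $r$ blocks of rank $r$, and $\sum_rr^44^{\beta r}e^{-cr^2}<\infty$. Hence
\begin{equation}\label{step1}
\EE\|\theta^\star-\theta\|^2\leq2\sum_I\rho_I+\frac Cn .
\end{equation}
In particular the risk is at most $A+C/n$. By enlarging $C_\delta$, we may therefore assume that
$n\geq n_0$, for any $n_0$ depending only on $\delta,A,\epsilon,g$.

\medskip
\emph{Step 2: comparison with linear shrinkage.}
Let $\Sigma_I=\sum_{k\in I}\sigma_k^2\asymp|I|4^{\beta r}/n$. The vector $y_I^T$ is unbiased, and
all its multiples lie in the range of $\Pi_I$. Thus $\Delta_I\leq\Phi(S_I,\tilde\Sigma_I)$, where
$$
\tilde\Sigma_I=\EE\|y_I^T-\theta_I\|^2
\leq\frac1{|T|}\sum_{k\in I}\frac{\epsilon^2+|\theta_k|^2}{|\gamma_k|^2}
\leq\frac{1+C/|I|}{1-1/r-1/n}\,\Sigma_I .
$$
Choose $r_0$ and $n_0$ so that $\tilde\Sigma_I\leq(1+\delta)\Sigma_I$ and
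$4t_r^2\leq\delta^2\Sigma_I$ whenever $r\geq r_0$ and $n\geq n_0$. Since
$\rho_I\leq\tilde\Sigma_I+4t_r^2$, the blocks of rank below $r_0$ contribute at most $C_\delta/n$ to
\eqref{step1}.

Let $r\geq r_0$. If $S_I\leq\delta\Sigma_I$, then $S_I\leq(1+\delta)\Phi(S_I,\Sigma_I)$. Otherwise
$\Phi(S_I,\Sigma_I)\geq\delta\Sigma_I/2$, so that $4t_r^2\leq2\delta\,\Phi(S_I,\Sigma_I)$. In both
cases
\begin{equation}\label{step2}
\rho_I\leq(1+3\delta)\,\Phi(S_I,\Sigma_I).
\end{equation}

\emph{Step 3: comparison with the merged estimator.}
We claim that, for a constant $C_1$,
\begin{equation}\label{step3}
\rho_I\leq C_1|I|\,w_k\qquad\text{for all }k\in I.
\end{equation}
If $|I|>\sqrt n$, this follows from $\rho_I\leq A$ and $w_k\geq n^{-1/2}$. Otherwise put
$x=4^{\beta r}/\sqrt n$, $L=(1+x)^{1/\max(\beta,1)}$ and
$$
\omega=(1+x)^{(1-1/\beta)_+}=L^{(\beta-1)_+}=(1+x)/L .
$$
We have $\Delta_I\leq\EE\|X_I-\theta_I\|^2$, and we apply Lemma \ref{lem:merge}. Since
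$2^{-J}\leq1/|I|+2/L$, the first term of \eqref{eq:merge} is at most
$C(t_r^2+|I|\omega/\sqrt n)$. The second is at most
$$
C|I|\sum_{q=1}^J\frac{b_q^{3/2}}{|T_q|^{1/2}}
\leq\frac{C|I|}{\sqrt n}\Big(\sum_{q=1}^Jb_q\Big)^{3/2}
\leq\frac{C|I|\,\ell_n2^{(\beta-1)_+J}}{\sqrt n}\leq\frac{C|I|\,\ell_n\omega}{\sqrt n}.
$$
Finally $t_r^2\leq|I|\,r^42^{(2\beta-1)r}/n$. As $2^r\leq k$ on $I$, this proves \eqref{step3}.

\medskip
\emph{Step 4: summation.}
There is a constant $C_2$ such that $\sigma_k^2\leq C_2\sigma_l^2$ and $w_k\leq C_2w_l$ whenever
$1/4\leq k/l\leq4$. The sequence $v_k=\min(\sigma_k^2,C_1C_2w_k/\delta)$ has the same property. Let
$V_I=\sum_{k\in I}v_k$. For every block of rank at least $r_0$,
\begin{equation}\label{step4}
\rho_I\leq(1+3\delta)\,\Phi(S_I,V_I).
\end{equation}
Indeed, this is \eqref{step2} if $v_k=\sigma_k^2$ on $I$, and it is trivial if $S_I=0$. In the
remaining case $v_k=C_1C_2w_k/\delta$ for some $k\in I$. Then \eqref{step3} gives
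$V_I\geq|I|v_k/C_2\geq\rho_I/\delta$, and so
$\rho_I/\Phi(S_I,V_I)=\rho_I/S_I+\rho_I/V_I\leq1+\delta$.

Write $I=\{k_I,\dots,k_I'-1\}$. Comparing $I$ with $\{2^{r-1},\dots,2^r-1\}$ gives
$V_I\leq(4C_2/r)\sum_{1\leq k<k_I}v_k$, and we may assume that $4C_2/r_0\leq\delta$. Let
$\lambda\in\Lambda$. With sums over the blocks of rank at least $r_0$,
$$
\sum_I\sum_{k\in I}(\lambda_{k_I}^2-\lambda_k^2)v_k
\leq\sum_I(\lambda_{k_I}^2-\lambda_{k_I'}^2)V_I
\leq\delta\sum_{k\geq1}v_k\sum_{I:\,k_I>k}(\lambda_{k_I}^2-\lambda_{k_I'}^2)
\leq\delta\sum_{k\geq1}\lambda_k^2v_k .
$$
Moreover $(1-\lambda_{k_I})^2\leq(1-\lambda_k)^2$ for $k\in I$. Therefore
$$
\sum_I\Phi(S_I,V_I)\leq\sum_I\big\{(1-\lambda_{k_I})^2S_I+\lambda_{k_I}^2V_I\big\}
\leq(1+\delta)\sum_{k\geq1}\big\{(1-\lambda_k)^2|\theta_k|^2+\lambda_k^2v_k\big\}.
$$
With \eqref{step1} and \eqref{step4}, this gives \eqref{oracle} with the factor
$(1+3\delta)(1+\delta)\leq1+7\delta$. It remains to replace $\delta$ by $\delta/7$.
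\fin

\noindent
\textbf{Proof of Theorem \ref{th:minimax}: upper bounds.}
On $H_s(A)$, equation \eqref{pinsker} gives
$$
\sum_k(1-\lambda_k^P)^2|\theta_k|^2\leq\kappa^2A=\sum_k\sigma_k^2\lambda_k^P(1-\lambda_k^P).
$$
Theorem \ref{th:oracle} with $\lambda=\lambda^P$ then yields
$\cR_n^\star\leq(1+\delta)\cP_n+C_\delta/n$. Hence $\limsup\cR_n^\star/\cP_n\leq1$ for every $s>0$,
which is the upper bound in (i).

Now let $s<\beta-1/2$. Theorem \ref{th:oracle} with $\lambda_k=\one_{|k|\leq N}$ gives
\begin{equation}\label{cutoff}
\cR_n^\star\leq C\Big\{N^{-2s}
+\frac{\ell_nN}{\sqrt n}\Big(1+\frac{N^{2\beta}}{\sqrt n}\Big)^{(1-1/\beta)_+}
+\frac{N^{2\beta}\log^4(2N)}{n}\Big\}.
\end{equation}
If $\beta\leq1$, take $N\asymp(\sqrt n/\ell_n)^{1/(2s+1)}$. The first two terms are of order
$(\ell_n^2/n)^{s/(2s+1)}$. The third is $o(N^{-2s})$ because $2s+2\beta<4s+2$. This gives the upper
bounds in (ii) and (iv).

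If $\beta>1$, put $\mu=2s/(2\beta-1)\in(0,1)$ and take $N\asymp n^{1/(2s+2\beta+\mu)}$, that is,
$N^{2s+2\beta-1}\asymp n^{1-1/(2\beta)}$. Since $2s+\mu<2\beta$, we have
$N^{2\beta}/\sqrt n\to\infty$. The second term of \eqref{cutoff} is thus of order
$N^{2\beta-1}n^{-1+1/(2\beta)}\asymp N^{-2s}$. The third is of order $N^{-2s-\mu}\log^4N$. So
$\cR_n^\star\leq CN^{-2s}$, which is the upper bound in (iii).
\fin

\noindent
\textbf{Proof of Theorem \ref{th:minimax}: lower bounds.}
After dividing the data by $\epsilon$ and replacing $A$ by $A/\epsilon^2$, we may assume that
$\epsilon=1$. We use the notation of the Appendix, and $n$ is large throughout. Three priors are
needed.

\medskip
\emph{Step 1: the exact constant for $s>\beta-1/2$.}
Fix $0<\delta<1$. Let $N=\lceil\kappa^{-1/s}\rceil$ and $\Omega=\{k\geq\delta N:\lambda_k^P>0\}$,
so that $\Omega\subset\{1,\dots,N\}$. Choose a compactly supported $C^1$ density with second moment
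$1$ and Fisher information at most $1+\delta$; a rescaled smooth truncation of the normal density
will do. Let $\zeta_k,\zeta_k'$ be independent variables with this density, and put
$$
\theta_k=\sqrt{(1-\delta)\nu_k/2}\;(\zeta_k+i\zeta_k'),\qquad k\in\Omega .
$$
On $\Omega$ we have $\kappa\alpha_k\geq\delta^s$ and $\sigma_k^2\leq CN^{-2s-1}$. Hence
$|\theta|_\infty^2\leq C_\delta N^{-2s-1}$ and $|\theta|_2^2\leq C_\delta N^{-2s}$. Since $s>0$ and
$2s+1>2\beta$,
$$
|\theta|_\infty^2\sum_{l=1}^Nl^{-2\beta}\leq C_\delta N^{-2s-1}(\log N+N^{1-2\beta})
=o(N^{-2\beta}).
$$
By Lemma \ref{lem:info}(a), the information of the $n$ curves on $\re\theta_k$ or $\im\theta_k$ is
at most $(2+o(1))/\sigma_k^2$. This holds uniformly in $k\in\Omega$ and on the support of the
prior. Apply \eqref{vt} to each real coordinate, conditionally on the others. By \eqref{saddle},
every estimator satisfies, on average over the prior,
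$$
\EE|\hat\theta_k-\theta_k|^2
\geq2\Big(\frac{2+o(1)}{\sigma_k^2}+\frac{2(1+\delta)}{(1-\delta)\nu_k}\Big)^{-1}
\geq\frac{1-\delta}{1+\delta}\,\sigma_k^2\lambda_k^P,\qquad|k|\in\Omega .
$$
The omitted frequencies satisfy $\sum_{|k|<\delta N}\sigma_k^2\leq C\delta\,\cP_n$.

It remains to restrict the prior to the ball. The variable $\sum_{k\in\ZZ}\alpha_k^2|\theta_k|^2$
has mean at most $(1-\delta)A$ and is a sum of at most $N$ independent terms in $[0,C_\delta/N]$.
By Hoeffding's inequality, $\PP(f\notin H_s(A))\leq e^{-c_\delta N}$. Since $H_s(A)$ is closed and
convex, we may consider only estimators with values in $H_s(A)$. Their loss is bounded on the
support of the prior, so
$$
\cR_n\geq\frac{1-\delta}{1+\delta}(1-C\delta)\,\cP_n-Ce^{-c_\delta N}.
$$
Letting $n\to\infty$ and then $\delta\to0$ gives $\liminf\cR_n/\cP_n\geq1$.

\medskip
\emph{Step 2: consecutive frequencies, for $s\leq\beta-1/2$.}
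Here $\beta>1/2$, so $\sum_k|\gamma_k|^2<\infty$. Given a modulus $a=a_n\to0$, let
$$
K=\lfloor c_0a^{-2/(2s+1)}\rfloor,\qquad\Omega=\{K+1,\dots,2K\}.
$$
Then $Ka^2\asymp K^{-2s}\to0$, and the assumptions of Lemma \ref{lem:phase} hold if $c_0$ is small
enough.

Extend $h\in\RR^\Omega$ by $h_{-k}=-h_k$. The pair $(Z,\sum_kh_kD_k)$ in \eqref{defJ} has the law
of $\sum_{i=1}^p(\xi_i,h_{\xi_i})$. Here $p$ is Poisson with mean $6Ka^2$, the $\xi_i$ are uniform
on $\Omega\cup(-\Omega)$, and all these variables are independent. We split $\cJ(h)$ according to
the value of $p$. The value $p=1$ contributes at most $Ca^2K^{-2\beta}|h|_2^2$. For $p=2$, we
separate pairs of opposite sign from pairs of equal sign and get at most
$$
Ca^4\big(\cE(h)+K^{1-2\beta}|h|_2^2\big),\qquad
\cE(h)=\sum_{k,l\in\Omega,\ k\neq l}\frac{(h_k-h_l)^2}{|k-l|^{2\beta}} .
$$
For a given $p\geq3$, use $(\sum_ih_{\xi_i})^2\leq p\sum_ih_{\xi_i}^2$. In the $i$th term, average
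$|\gamma_Z|^2$ over one of the other variables $\xi_j$, which gives at most $C/K$. The conditional
expectation is then at most $Cp^2|h|_2^2/K^2$. So the values $p\geq3$ contribute at most
$CKa^6|h|_2^2$. As $a^{-2}\asymp K^{2s+1}$, we obtain
\begin{equation}\label{denseJ}
\cJ(h)\leq Ca^4\Big\{\cE(h)+\big(K^{2s+1-2\beta}+K^{-2s}\big)|h|_2^2\Big\}.
\end{equation}

Take $a^4=1/n$ and $h^{(k)}=\one_{\{k\}}$. Then $n\cJ(h^{(k)})\leq C$, and Lemma \ref{lem:phase}
gives $\cR_n\geq cKa^2\geq cn^{-s/(2s+1)}$. This proves the lower bound in (ii), and the one in (i)
for $s=\beta-1/2$.

For (iv), take $a^4=(\log n)/n$ and $L=K^{\min(2s,1-2s)}$, and define
$$
\psi_l=\frac1{\log L}\int_{1/L}^1\cos(lx)\,\frac{dx}x,\qquad l\in\ZZ .
$$
Then $\psi_0=1$. Parseval's identity gives $\sum_l\psi_l^2\leq\pi L/\log^2L$ and
$$
\sum_{d\neq0}\sum_{l\in\ZZ}\frac{(\psi_{l+d}-\psi_l)^2}{d^2}
=\frac{\pi}{\log^2L}\int_{1/L}^1\sum_{d\neq0}\frac{|e^{idx}-1|^2}{d^2}\,\frac{dx}{x^2}
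\leq\frac C{\log L},
$$
because the inner sum is at most $Cx$. Put $h^{(k)}_l=\psi_{l-k}$ for $l\in\Omega$. Since
$\log L\asymp\log n$, inequality \eqref{denseJ} again gives $n\cJ(h^{(k)})\leq C$. Hence
$\cR_n\geq cKa^2\geq c(n^{-1}\log n)^{s/(2s+1)}$.

\medskip
\emph{Step 3: a sparse random set of frequencies, for (iii).}
We look for a set $\Omega$ on which no moment of the curves, of any order, reveals the phases. Put
$$
a=c_0\,n^{-s/(2s+2\beta-1)},\qquad
m=\Big\lfloor\tfrac14(3a^2)^{-1/(2\beta)}\Big\rfloor,\qquad
K=\big\lceil C_3(na^2)^{1/(2\beta)}\big\rceil,
$$
where $C_3$ and then $c_0$ are chosen below. As $s<\beta-1/2$, we have $na^4\to\infty$, and so
$m\leq K/2$. Draw $k_1,\dots,k_m$ uniformly without replacement from $\{1,\dots,K\}$. Let
$\Omega=\{k_1,\dots,k_m\}$, give all these frequencies the modulus $a$, and put
$\cJ_i=\cJ(\one_{\{k_i\}})$.

A Poisson variable with mean $3a^2$ is at least $p$ with probability at most $(3a^2)^p$. Writing
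$|d|_1=\sum_j|d_j|$, we deduce that
$$
\cJ_i\leq\sum_{d\in\ZZ^m,\ d_i\neq0}d_i^2\,(3a^2)^{|d|_1}\,|\gamma_{d_1k_1+\dots+d_mk_m}|^2 .
$$
Since $2\beta>1$, Assumption \ref{ass} implies that
$$
\sum_{x\in\ZZ}\min(1,b|\gamma_x|^2)\leq Cb^{1/(2\beta)}\qquad\text{for all }b>0 .
$$
For $b\geq1$ this is seen by splitting the sum at $|x|=b^{1/(2\beta)}$. For $b<1$ the sum is at
most $Cb$.

Given the other frequencies, $k_i$ is uniform on a set of at least $K/2$ points. If $d_i\neq0$, the
map $k_i\mapsto\sum_jd_jk_j$ is injective. There are at most $2(2m)^{p-1}$ vectors $d$ with
$d_i\neq0$ and $|d|_1=p$. By subadditivity of $x\mapsto\min(1,x)$, averaging over the draw gives
$$
\EE\min(1,n\cJ_i)\leq\frac CK\sum_{p\geq1}(2m)^{p-1}\big(np^2(3a^2)^p\big)^{1/(2\beta)}
\leq\frac{C(na^2)^{1/(2\beta)}}{K}\sum_{p\geq1}\frac{p^{1/\beta}}{2^{p-1}} .
$$
The constant depends only on $g$, so we can fix $C_3$ to make the right side at most $1/2$. Some
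draw then satisfies $\sum_i\min(1,n\cJ_i)\leq m/2$. For this draw, $n\cJ_i\leq1$ for at least $m/2$
indices $i$.

Finally $ma^2\asymp a^{2-1/\beta}\to0$, and
$$
\sum_{|k|\in\Omega}\alpha_k^2a^2\leq4mK^{2s}a^2\leq Cn^{s/\beta}a^{(2s+2\beta-1)/\beta}
=Cc_0^{(2s+2\beta-1)/\beta}.
$$
This is at most $A$ if $c_0$ is small enough. Lemma \ref{lem:phase} gives
$\cR_n\geq cma^2\geq ca^{(2\beta-1)/\beta}$, which is the lower bound in (iii).
\fin

\section*{Appendix}
\setcounter{lemma}{0}\setcounter{equation}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{lemma}\label{lem:var}
Let $B$ be a finite set of positive integers, let $u,v\in\CC^B$ be deterministic unit vectors, and
put $E=\epsilon^2+\|f\|^2$.
\begin{enumerate}
\item[(a)] Let $\Gamma=\max_{k\in B}|\gamma_k|^{-1}$ and $\xi=u^*(y_B^T-\theta_B)$. For all $x>0$,
$$
\EE|\xi|^2\leq\frac{\Gamma^2E}{|T|},\qquad
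\PP(|\xi|>x)\leq4\exp\Big(-\frac{|T|x^2}{4\Gamma^2E}\Big).
$$
\item[(b)] We have
$\displaystyle\EE\big|u^*(M_B^T-\theta_B\theta_B^*)v\big|^2
\leq\frac{E^2}{|T|}\max_{k,l\in B}|\gamma_{k-l}|^{-2}$.
\end{enumerate}
\end{lemma}

\noindent PROOF.
Both variables are centred averages of i.i.d.\ terms. Consider one curve, drop its index, and put
$x_k=\theta_ke^{-2i\pi k\tau}$.

(a) The variable $\sum_k\bar u_kc_k/\gamma_k$ is the sum of a variable of modulus at most
$\Gamma\|f\|$ and an independent Gaussian variable of variance at most $\Gamma^2\epsilon^2$. This
gives the variance bound. By Hoeffding's lemma, its centred real and imaginary parts are
sub-Gaussian with variance factor $\Gamma^2E$. This gives the tail bound.

(b) Let $G_{kl}=\bar u_kv_l/\gamma_{k-l}$, so that
$\|G\|_F\leq\max_{k,l\in B}|\gamma_{k-l}|^{-1}$. One curve contributes
$$
\sum_{k,l}G_{kl}\big\{x_k\bar x_l+\epsilon x_k\bar z_l+\epsilon z_k\bar x_l
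+\epsilon^2(z_k\bar z_l-\one_{k=l})\big\}.
$$
The variables $1$, $z_k$, $\bar z_l$ and $z_k\bar z_l-\one_{k=l}$ are orthonormal and independent of
$\tau$. By the Cauchy--Schwarz inequality, the second moment of the sum is at most
$\|G\|_F^2(\|f\|^4+2\epsilon^2\|f\|^2+\epsilon^4)=\|G\|_F^2E^2$.
\fin

From now on $\epsilon=1$. Let $\Omega\subset\{1,\dots,N\}$, and consider templates with
$\theta_k=0$ for $|k|\notin\Omega$. We identify them with vectors $\theta\in\CC^\Omega$, whose
Euclidean and maximum norms are written $|\theta|_2$ and $|\theta|_\infty$. The coefficients
$(c_{j,k})_{k\in\Omega}$ are sufficient for this submodel. For $k\in\Omega$, let $P_k$ and $Q_k$ be
Poisson variables with mean $3|\theta_k|^2$, all independent. For $h\in\RR^\Omega$, put
\begin{equation}\label{defJ}
D_k=P_k-Q_k,\qquad Z=\sum_{k\in\Omega}kD_k,\qquad
\cJ(h)=\EE\Big[\Big(\sum_{k\in\Omega}h_kD_k\Big)^2|\gamma_Z|^2\Big].
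\end{equation}
The quantity $\cJ(h)$ depends on $\theta$ only through the moduli $|\theta_k|$.

\begin{lemma}\label{lem:info}
Suppose that $|\theta|_2\leq1$.
\begin{enumerate}
\item[(a)] For $k\in\Omega$, the Fisher information $\cI$ of one curve on $\re\theta_k$, or on
$\im\theta_k$, satisfies
$$
\sqrt{\cI}\leq\sqrt2\,|\gamma_k|(1+C|\theta|_2)
+C|\theta|_\infty\Big(\sum_{l=1}^Nl^{-2\beta}\Big)^{1/2}.
$$
\item[(b)] The Fisher information of one curve on $t$ in the family
$(\theta_ke^{ith_k})_{k\in\Omega}$ is at most $e^9\cJ(h)$.
\end{enumerate}
\end{lemma}

\noindent PROOF.
Let $\EE_0$ and $\|\cdot\|_{L^p}$ refer to the standard complex Gaussian law on $\CC^\Omega$. The
density of one observation with respect to this law is
$$
L_\theta(y)=\EE_\tau\,\varphi_{x(\tau)}(y),\qquad
\varphi_x(y)=\exp\big(2\re(y^*x)-|x|_2^2\big),\qquad x_k(\tau)=\theta_ke^{-2i\pi k\tau}.
$$
The complex Hermite polynomials $H_{\bp,\bq}$, with multi-indices $\bp,\bq\in\NN^\Omega$, are
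defined by $\varphi_x=\sum x^\bp\bar x^\bq H_{\bp,\bq}/\sqrt{\bp!\,\bq!}$. They are orthonormal
because $\EE_0\varphi_x\varphi_{x'}=\exp(2\re(x^*x'))$, and $H_{\bp,\bq}$ lies in the Wiener chaos
of order $|\bp|+|\bq|$. Averaging over $\tau$ gives
\begin{equation}\label{chaos}
L_\theta=\sum_{\bp,\bq}\frac{\theta^\bp\bar\theta^\bq}{\sqrt{\bp!\,\bq!}}\,
\gamma_{Z(\bp,\bq)}\,H_{\bp,\bq},\qquad Z(\bp,\bq)=\sum_{k\in\Omega}k(p_k-q_k).
\end{equation}
Since $|\gamma_k|\leq1$, this series may be differentiated in $\theta$ term by term, both pointwise
and in $L^2$.

By Jensen's inequality, $\EE_0L_\theta^{-2}\leq\EE_\tau\EE_0\varphi_{x(\tau)}^{-2}
=e^{6|\theta|_2^2}$ and $\EE_0L_\theta^{-1}\geq1$. Nelson's hypercontractive inequality \cite{Nel}
states that $\|F\|_{L^4}^2\leq\sum_m3^m\|F_m\|_{L^2}^2$, where $F_m$ is the component of $F$ in the
chaos of order $m$. With the Cauchy--Schwarz inequality, we get
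\begin{equation}\label{hyper}
\EE_0\frac{|F|^2}{L_\theta}\leq e^3\sum_{m\geq0}3^m\|F_m\|_{L^2}^2 .
\end{equation}
The weights that arise when this is applied to \eqref{chaos} are Poisson probabilities:
\begin{equation}\label{poisson}
3^{|\bp|+|\bq|}\,\frac{|\theta^\bp\bar\theta^\bq|^2}{\bp!\,\bq!}
=e^{6|\theta|_2^2}\,\PP(P=\bp,\,Q=\bq).
\end{equation}

Differentiation in $t$ multiplies the term $(\bp,\bq)$ of \eqref{chaos} by
$i\sum_kh_k(p_k-q_k)$. So (b) follows from \eqref{hyper} and \eqref{poisson}.

For (a), the derivatives of $L_\theta$ in $\re\theta_k$ and $\im\theta_k$ are $2\re\partial L$ and
$-2\im\partial L$. Here $\partial L$ is the Wirtinger derivative in $\theta_k$, namely
$$
\partial L=\gamma_k\bar y_k+F,\qquad
F=\sum_{(\bp,\bq)\neq0}\sqrt{p_k+1}\,\frac{\theta^\bp\bar\theta^\bq}{\sqrt{\bp!\,\bq!}}\,
\gamma_{k+Z(\bp,\bq)}\,H_{\bp+\one_{\{k\}},\bq}.
$$
Let $G$ be $2\re(\gamma_k\bar y_k)$ or $-2\im(\gamma_k\bar y_k)$ accordingly. It is a centred
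Gaussian variable with variance $2|\gamma_k|^2$. Since
$\|L_\theta^{-1}-1\|_{L^2}^2\leq e^{6|\theta|_2^2}-1$,
$$
\EE_0\frac{G^2}{L_\theta}\leq\|G\|_{L^2}^2+\|G\|_{L^4}^2\|L_\theta^{-1}-1\|_{L^2}
\leq2|\gamma_k|^2(1+C|\theta|_2).
$$
If $(P,Q)\neq0$, then $P_k+1\leq2\sum_l(P_l+Q_l)$. For bounded $\Psi$, the Poisson law gives
$\EE[P_l\Psi(Z)]=3|\theta_l|^2\,\EE\Psi(Z+l)$ and $\EE[Q_l\Psi(Z)]=3|\theta_l|^2\,\EE\Psi(Z-l)$.
Hence \eqref{hyper} and \eqref{poisson} yield
$$
\EE_0\frac{|F|^2}{L_\theta}
\leq C\sum_{l\in\Omega}|\theta_l|^2\,\EE\big(|\gamma_{k+Z+l}|^2+|\gamma_{k+Z-l}|^2\big)
\leq C|\theta|_\infty^2\sum_{l=1}^Nl^{-2\beta}.
$$
The last step holds because the sum of $|\gamma_x|^2$ over any $N$ consecutive integers is at most
$C\sum_{l=1}^Nl^{-2\beta}$. The triangle inequality for the norm
$(\EE_0|\cdot|^2/L_\theta)^{1/2}$ now gives (a).
\fin

We use the van Trees inequality \cite{GL} in the following form. Let a real parameter $t$ have a
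compactly supported $C^1$ prior density with Fisher information $\cI_0$. Suppose that $n$ i.i.d.\
observations have a positive density, smooth in $t$, with Fisher information at most $\cI$ on the
support of the prior. Then every estimator satisfies
\begin{equation}\label{vt}
\EE(\hat t-t)^2\geq(n\cI+\cI_0)^{-1}.
\end{equation}

\begin{lemma}\label{lem:phase}
Let $a>0$ satisfy $|\Omega|a^2\leq1$ and $\sum_{|k|\in\Omega}\alpha_k^2a^2\leq A$, and define $\cJ$
with all moduli equal to $a$. For each $k\in\Omega$, let $h^{(k)}\in\RR^\Omega$ satisfy
$h_k^{(k)}=1$. Then, for an absolute constant $c>0$,
$$
\cR_n\geq c\sum_{k\in\Omega}\frac{a^2}{1+n\cJ(h^{(k)})}.
$$
\end{lemma}

\noindent PROOF.
Take the prior $\theta_l=ae^{i\phi_l}$, $l\in\Omega$, with independent uniform phases. It is
supported in $H_s(A)$. Fix $k\in\Omega$. Let $t$ be independent of $\phi$, with the density
$\cos^2(\pi t/2)$ on $[-1,1]$, whose Fisher information is $\pi^2$. By rotation invariance, the
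same prior is obtained by setting $\theta_l=a\exp(i\phi_l+ith_l^{(k)})$.

Condition on $\phi$. Given an estimator $\hat\theta_k$, let $\hat t\in[-1,1]$ minimize
$|\hat\theta_k-ae^{i(\phi_k+\hat t)}|$. Then
$$
|\hat\theta_k-\theta_k|\geq\frac a2\,|e^{i\hat t}-e^{it}|\geq\frac a\pi\,|\hat t-t| .
$$
By \eqref{vt} and Lemma \ref{lem:info}(b),
$$
\EE|\hat\theta_k-\theta_k|^2\geq\frac{a^2}{\pi^2\big(\pi^2+e^9n\cJ(h^{(k)})\big)} .
$$
The prior does not depend on $k$, so these bounds can be summed over $\Omega$.
\fin

\end{document}
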